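\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}

\title{Counting Multi-Step Vizing Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christiansen proved that a proper partial $(\Delta+1)$-edge-colouring of an $n$-vertex graph can be extended to any uncoloured edge by recolouring $O(\Delta^7\log n)$ edges. For $\Delta+\eta$ colours, the known lower bound has order $(\Delta/\eta)\log n$. We narrow this gap in three ways.

First, we improve the upper bound for $\Delta+1$ colours to $O(\Delta^3\log n/\log\Delta)$.

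Then we prove the bound $O((\Delta/\eta)^2\log n)$ for all $3\le\eta\le\Delta$. This is $O(\Delta^2\log n)$ for $\Delta+3$ colours. For $(1+\eps)\Delta$ colours it improves the $O(\eps^{-4}\log n)$ bound of Bernshteyn and Dhawan to $O(\eps^{-2}\log n)$.

Finally, for bipartite graphs with $(1+\eps)\Delta$ colours and $\Delta$ large in terms of $\eps$, we prove the optimal bound $O(\eps^{-1}\log n)$. Whether the lower bound is tight for all graphs and all $\eta$ remains open.
\end{abstract}

\section{Introduction \& Related work}

Let $G$ be a simple graph on $n$ vertices with maximum degree at most $\Delta$, where $2\le\Delta\le n$. A proper partial edge-colouring assigns colours to some of the edges so that adjacent coloured edges get different colours. Vizing's proof~\cite{Viz} shows that, with $\Delta+1$ colours, such a colouring can be extended to any uncoloured edge $e$ after changing the colours of some other edges. A connected subgraph containing $e$ and all the changed edges is an \emph{augmenting subgraph} for $e$. The one found by Vizing consists of a fan and a bichromatic path, and may have $\Omega(n)$ edges. We ask how small an augmenting subgraph one can guarantee with $\Delta+\eta$ colours.

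For $\eta=1$, Bernshteyn~\cite{Ber}, building on Greb\'ik and Pikhurko~\cite{GP}, joined many truncated Vizing chains into a \emph{multi-step Vizing chain} and obtained $O(\Delta^6\log^2n)$ edges. Christiansen~\cite{Chr} obtained $O(\Delta^7\log n)$, and Bernshteyn and Dhawan~\cite{BD1} gave a fast algorithm that finds chains of size $\poly(\Delta)\log n$. Bhattacharya, Costa, Solomon and Zhang~\cite{BCSZ} proved the incomparable bound $\tilde O(\Delta^2+\sqrt{\Delta n})$.

For $\eta=\eps\Delta$, Duan, He and Zhang~\cite{DHZ} achieve $\eps^{-2}\poly(\log n)$ provided that $\eta\ge\sqrt\Delta\,\poly(\log n)$. Bernshteyn and Dhawan~\cite{BD2} achieve $O(\eps^{-4}\log n)$. Sadeh and Kaplan~\cite{SK} give tight bounds for $\eta\ge0.62\Delta+1$.

In the other direction, Chang, He, Li, Pettie and Uitto~\cite{CHLPU} construct bipartite examples that need $\Omega((\Delta/\eta)\log n)$ edges when $\eta\le\Delta/3$ and $n\ge\Delta^3$. The natural goal is therefore the following statement.
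\begin{equation}\label{eq:goal}
\text{For all $1\le\eta\le\Delta$, there is an augmenting subgraph with $O((\Delta/\eta)\log n)$ edges.}
\end{equation}

\paragraph{LOCAL algorithms}
Small augmenting subgraphs underlie the deterministic LOCAL algorithms for $(\Delta+1)$-edge-colouring in~\cite{Ber,Chr,BD1}. The last of these takes $\tilde O(\poly(\Delta)\log^5n)$ rounds, and Brandt, Narayanan and Nolin~\cite{BNN} note that the exponent $5$ can be lowered to $4$. For bipartite graphs, Bourreau, Brandt and Narayanan~\cite{BBN} achieve $f(\Delta)\log n$ rounds, with $f$ superpolynomial.

\paragraph{Dynamic graph algorithms}
Suppose edges are inserted and deleted under a fixed degree bound $\Delta$. A bound on augmenting subgraphs then bounds the worst-case recourse, that is, the number of edges recoloured per update. See~\cite{SK} for an account of this problem.

\subsection{Results}

In each theorem, $G$ has a proper partial $(\Delta+\eta)$-edge-colouring and $e$ is any uncoloured edge.

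\begin{theorem}\label{thm:one}
If $\eta=1$, then $e$ has an augmenting subgraph with $O(\Delta^3\log n/\log\Delta)$ edges.
\end{theorem}

This improves on~\cite{Ber,Chr} throughout, and on~\cite{BCSZ} once $n$ exceeds roughly $\Delta^5$. Replacing $\Delta$ by $\Delta+1$ covers $\eta=2$. From three spare colours onwards, the exponent drops again.

\begin{theorem}\label{thm:two}
If $3\le\eta\le\Delta$, then $e$ has an augmenting subgraph with $O((\Delta/\eta)^2\log n)$ edges.
\end{theorem}

For bipartite graphs of large degree we match the lower bound.

\begin{theorem}\label{thm:three}
There is an absolute constant $C$ such that for every $0<\eps\le1$ there is a $\Delta_0$ with the following property. If $G$ is bipartite, $\Delta\ge\Delta_0$ and $\eps\Delta\le\eta\le\Delta$, then $e$ has an augmenting subgraph with at most $C\eps^{-1}\log n$ edges.
\end{theorem}

A standard reduction turns the first two theorems into distributed algorithms.

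\begin{corollary}\label{cor:local}
There are deterministic LOCAL algorithms that compute a $(\Delta+1)$-edge-colouring in $\tilde O(\Delta^3\log^3n)$ rounds and, for $3\le\eta\le\Delta$, a $(\Delta+\eta)$-edge-colouring in $\tilde O((\Delta/\eta)^2\log^3n)$ rounds.
\end{corollary}

We do not prove~\eqref{eq:goal} in general. Outside the range of Theorem~\ref{thm:three}, our bounds exceed it by a factor $O(\Delta/\eta)$ for $\eta\ge3$, and by a factor $O(\Delta^2/\log\Delta)$ for $\eta\le2$. Our theorems concern existence, and we make no claim about sequential running time.

\subsection{High-level overview}

A multi-step chain moves the uncoloured edge along a bichromatic path, stops at one of its first $L$ edges, builds a fan there, and continues along a new path. If no short chain is augmenting, the number of chains grows by a factor of about $L$ per step. We start the new path at the \emph{centre} of the fan, as in the proof of Vizing's theorem by Misra and Gries~\cite{MG}. A chain can then be read backwards from its last vertex at the price of two colours per step, which is about $\Delta^2$ possibilities. Taking $L\gg\Delta^2$ gives a contradiction after $O(\log n)$ steps. Backward counts of this kind go back to~\cite{GP,Ber,BD1}.

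The difficulty is that a path may run into edges recoloured earlier. We discard such chains and charge each one to the step it runs into, following the counting method of Rosenfeld~\cite{Ros}. The most expensive case is a path that meets the path two steps before it. Paying for this case requires $L\approx\Delta^3$ and gives Theorem~\ref{thm:one}.

Two paths interfere only if they share a colour. This is exploited in~\cite{DHZ,BCSZ} by passing to unused colours, which need not be possible when $\eta$ is small. For Theorem~\ref{thm:two} we take the \emph{least recently used} colours instead. If the oldest of three candidates appears on an earlier path, then another candidate appears on a path in between. This reveals a colour of that intermediate path, and so saves a factor of about $\Delta$ in the backward count.

For Theorem~\ref{thm:three} we change only one of the two colours at a time, which halves the exponent in the backward count. The resulting walks may use an edge of the retained colour twice. We repair this by replacing each closed subwalk with the corresponding part of another walk, one that retains a different colour.

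\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:chains} defines our chains and proves the counting lemma. Sections~\ref{sec:one}, \ref{sec:two} and~\ref{sec:three} prove Theorems~\ref{thm:one}, \ref{thm:two} and~\ref{thm:three}. Section~\ref{sec:local} proves Corollary~\ref{cor:local}.

\section{Preliminaries \& Notation}\label{sec:prelim}

Put $q=\Delta+\eta$ and $k=q/\eta$, where $1\le\eta\le\Delta$. Let $c$ be the given colouring, with colours in $[q]=\{1,\dots,q\}$. After deleting the other uncoloured edges, we may assume that $e$ is the only one. A colour is \emph{available} at $v$ if no edge at $v$ has it. All notions refer to $c$ unless another colouring is named. For every vertex $v$, fix a set $M(v)$ of exactly $\eta$ available colours.

A \emph{line} is a triple $(s,a,b)$ with $a\in M(s)$ and $b\in[q]\setminus\{a\}$. Its \emph{path} $p_0p_1p_2\dots$ is the maximal path from $p_0=s$ whose edges are coloured $b,a,b,\dots$; it may have no edges. Given an integer $L$, to be chosen later, the line is \emph{long} if its path has more than $L$ edges, and \emph{short} otherwise. Its \emph{trace} is the set of vertices $p_i$ with $i\le L$.

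\begin{observation}\label{obs:lines}
At most two lines with a given set of two colours pass through a given vertex. Hence fewer than $q^2$ lines pass through it, and fewer than $2q$ of these have a given colour.
\end{observation}
\begin{proof}
The path of such a line is the $\{a,b\}$-coloured component of the vertex. If this path has an edge, each of its two ends starts at most one such line. If it is a single vertex $s$, the only candidates are $(s,a,b)$ and $(s,b,a)$.
\end{proof}

\subsection{Chains and shifts}

We use two standard operations on a proper partial colouring.

Suppose $xy$ is uncoloured. A \emph{fan} with centre $x$ is a sequence of distinct neighbours $y=w_1,\dots,w_f$ of $x$ such that the colour of $xw_{i+1}$ is available at $w_i$ for all $i<f$. \emph{Shifting} the fan gives $xw_i$ the colour of $xw_{i+1}$ for all $i<f$ and uncolours $xw_f$. The colouring stays proper, and every colour that was available at $x$ or at $w_f$ remains so.

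Now suppose $ss'$ is uncoloured, $a$ is available at $s$, and $b\ne a$ is available at $s'$. Let $p_0p_1\dots$ be the maximal $\{a,b\}$-coloured path from $s$. The vertex $s'$ can lie on it only as its last vertex.
\begin{itemize}
\item If the path does not end at $s'$, we can swap $a$ and $b$ along it and colour $ss'$ with $b$.
\item If the path has more than $i\ge1$ edges, we can \emph{shift it to $p_i$}: colour $ss'$ with $b$, swap $a$ and $b$ on the first $i-1$ edges, and uncolour $p_{i-1}p_i$.
\end{itemize}
Both operations keep the colouring proper.

\section{Types of multi-step Vizing chains}\label{sec:chains}

We define our chains entirely in terms of the initial colouring $c$. We then give conditions under which they can be shifted.

\paragraph{Linked fans}
Fix an edge $xy$ and a colour $a\in M(x)$. If $xy=e$, then $c(xy)$ is understood to differ from every colour. Consider the pairs $(w,b)$ where $w$ is a neighbour of $x$ and $b\in M(w)$. Such a pair is \emph{linked} if $b\notin\{a,c(xy)\}$ and the line $(x,a,b)$ is short and ends at $w$. Every other pair is an \emph{exit}.

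If $(w,b)$ is linked, then $x$ has an edge $xw'$ of colour $b$, and we call $w'$ a \emph{child} of $w$. Each colour occurs in at most one linked pair. So each neighbour of $x$ has at most one parent, $y$ has none, and the descendants of $y$ form a tree rooted at $y$. Let $\mathcal T(x,y,a)$ consist of its first $\lceil8k\rceil$ vertices in breadth-first order, or of all its vertices if there are fewer. An \emph{exit colour} is the colour of an exit $(w,b)$ with $w\in\mathcal T(x,y,a)$.

\begin{lemma}\label{lem:exits}
There are at least $7\eta/8$ exit colours.
\end{lemma}
\begin{proof}
Let $j=|\mathcal T(x,y,a)|$. Its vertices occur in $\eta j$ pairs, and each colour occurs in at most $j$ of them. If it contains all descendants of $y$, then exactly $j-1$ of these pairs are linked. There are then more than $(\eta-1)j$ exits, and so at least $\eta$ exit colours. Otherwise $j\ge8k$. At most $q\le\eta j/8$ pairs are linked, which leaves at least $7\eta j/8$ exits.
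\end{proof}

A \emph{step at $(x,y)$} consists of a colour $a\in M(x)$, a path $y=w_1,\dots,w_f$ in $\mathcal T(x,y,a)$, and a colour $b_f\in M(w_f)$. We call $x$ its \emph{centre} and write $b_i=c(xw_{i+1})$ for $i<f$. Thus $(w_i,b_i)$ is linked for $i<f$, and $f\le\min\{\Delta,9k\}$. Each step is given one of three types, subject to the following requirements.
\begin{itemize}
\item In a \emph{closing} step, $b_f=c(xy)$ or $b_f$ is available at $x$. It has no line.
\item In an \emph{ordinary} step, $(w_f,b_f)$ is an exit, $b_f\ne c(xy)$, and $b_f$ is not available at $x$. Its line is $(x,a,b_f)$.
\item In a \emph{repeating} step, $xy\ne e$ and $b_f\notin\{c(xy),b_1,\dots,b_{f-1}\}$. Its line is $(w_f,b_f,c(xy))$.
\end{itemize}
For each exit colour $b$ we fix one closing or ordinary step with $b_f=b$, and call it \emph{the step for $b$}.

\paragraph{Clean chains}
A \emph{chain} is a sequence of steps $S_0,\dots,S_t$, where $S_j$ is a step at $(x_j,y_j)$. The step $S_0$ is fixed once and for all: it is the step for some exit colour at $e=x_0y_0$. For $j\ge1$, the step $S_{j-1}$ must have a long line, with path $p_0p_1\dots$, and $(x_j,y_j)=(p_i,p_{i-1})$ for some $i\in[L]$.

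Suppose $S_j$ has centre $x$ and a line with colours $\alpha,\beta$. Let $P_j$ be the trace of this line, and put
\begin{align*}
F_j&=\{x,w_1,\dots,w_f\},\qquad \Pi_j=P_j\times\{\alpha,\beta\},\\
\Phi_j&=\{(x,b_i),(w_i,b_i),(w_{i+1},b_i):i<f\}\cup\bigl(\{x,w_f\}\times\{\alpha,\beta\}\bigr).
\end{align*}
The sets $\Phi_j$ and $\Pi_j$ record the vertex--colour pairs that the step can disturb. Note that $|\Phi_j|\le4f$ and $|\Pi_j|\le2(L+1)$. For a closing step put $\Pi_j=\emptyset$.

\begin{definition}
The step $S_t$ is \emph{clean} if the following hold for every $j<t$.
\begin{enumerate}
\item[(C1)] $x_t\notin F_j$, and if $j<t-1$ then $x_t\notin P_j$.
\item[(C2)] None of the pairs $(w_1,b_1),\dots,(w_f,b_f)$ of $S_t$ lies in $\Phi_j$.
\item[(C3)] $\Pi_t\cap\Phi_j=\emptyset$.
\item[(C4)] $\Pi_t\cap\Pi_j=\emptyset$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:shift}
Let $S_0,\dots,S_t$ be a chain of clean steps. If $S_t$ is closing or has a short line, then $e$ has an augmenting subgraph with at most $(t+1)(L+9k)$ edges.
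\end{lemma}
\begin{proof}
We construct proper colourings $c_0=c,c_1,\dots,c_t$ such that $x_jy_j$ is the only uncoloured edge of $c_j$. Call $(v,\kappa)$ \emph{intact} in $c_j$ if the edge of colour $\kappa$ at $v$ is the same under $c$ and $c_j$, or is absent under both. We maintain two properties.
\begin{enumerate}
\item[(i)] Every pair that is not intact in $c_j$ lies in $\Phi_l\cup\Pi_l$ for some $l<j$.
\item[(ii)] No edge at $x_j$ other than $x_jy_j$ has been changed.
\end{enumerate}

Suppose $c_j$ has been constructed. Write $(x,y)=(x_j,y_j)$, and let $w_i,b_i$ belong to $S_j$. For $l<j$ the line of $S_l$ is long, so the only pair $(v,\kappa)\in\Pi_l$ with $\kappa$ available at $v$ has $v$ as the start of that line. This pair also lies in $\Phi_l$. By (C2) and (i), all the pairs $(w_i,b_i)$ are therefore intact. Together with (ii), this shows that $w_1,\dots,w_f$ is a fan in $c_j$ and that $b_f$ is available at $w_f$ under $c_j$.

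If $S_j$ is closing, then $b_f$ is available at $x$ under $c_j$ by (ii). We shift the fan and colour $xw_f$ with $b_f$.

Otherwise let $(s,\alpha,\beta)$ be the line of $S_j$. By (C3), (C4) and (i), all pairs of $\Pi_j$ are intact. So $\alpha$ is available at $s$ under $c_j$. Moreover, the $\{\alpha,\beta\}$-coloured path from $s$ is the same in $c_j$ as in $c$ if the line is short, and has the same first $L+1$ edges if the line is long.

Suppose first that the step is ordinary and $\beta=b_i$ for some $i<f$. As $(w_i,b_i)$ is linked, the line is short and ends at $w_i$, so it avoids $w_f$. Swap its two colours. Now $xw_{i+1}$ has colour $\alpha$, which is available at $w_i$, so $w_1,\dots,w_f$ is still a fan. The colour $\beta$ is available at both $x$ and $w_f$. We shift the fan and colour $xw_f$ with $\beta$.

In all remaining cases, no fan edge has colour $\alpha$ or $\beta$. We shift the fan. The uncoloured edge is then $xw_f=ss'$, with $\alpha$ available at $s$ and $\beta$ available at $s'$.

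If the line is short, it does not end at $s'$. For an ordinary step this holds because $(w_f,b_f)$ is an exit. For a repeating step it follows from (C4), since $s'=x$ and $(x,c(xy))\in\Pi_{j-1}$. So we swap the colours on the path and colour $ss'$.

If the line is long, then $j<t$, and we shift the path to $x_{j+1}$ to obtain $c_{j+1}$. The pairs disturbed by the two shifts lie in $\Phi_j\cup\Pi_j$, which gives (i). Every edge changed so far has both ends in some $F_l$ or in some $P_l$, so (C1) for $S_{j+1}$ gives (ii).

At $j=t$ we therefore obtain a colouring with no uncoloured edge. Each step involves at most $L+9k$ edges, and the union of all these edges is connected.
\end{proof}

\paragraph{Counting clean chains}
A \emph{rule} assigns exactly $D$ extensions by one step to every chain of clean steps whose last step has a long line. A chain is \emph{good} if it is built from $S_0$ by the rule and all its steps are clean. Suppose the rule extends a good chain by a step $S_t$ that is not clean, so that one of (C1)--(C4) fails for some $j<t$. We \emph{charge} this extension to the good chain $S_0,\dots,S_j$, \emph{at distance} $r=t-j$.

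\begin{lemma}\label{lem:count}
Suppose that every good chain is charged at most $\beta_r$ times at distance $r$, and that
\[
\sum_{r\ge1}\beta_r(2/D)^{r-1}\le D/2 .
\]
Then for every $T\ge1$, either $e$ has an augmenting subgraph with at most $T(L+9k)$ edges, or there are at least $(D/2)^T$ good chains $S_0,\dots,S_T$.
\end{lemma}
\begin{proof}
Assume there is no such subgraph. By Lemma~\ref{lem:shift}, every good chain with at most $T$ steps ends with a long line. Let $W_t$ be the number of good chains $S_0,\dots,S_t$, so that $W_0=1$. We show by induction that $W_t\ge(D/2)W_{t-1}$ for $1\le t\le T$. The induction hypothesis gives $W_{t-r}\le(2/D)^{r-1}W_{t-1}$ for $1\le r\le t$. Hence
\[
W_t\ge DW_{t-1}-\sum_{r=1}^t\beta_rW_{t-r}\ge(D/2)W_{t-1}.\qedhere
\]
\end{proof}

\section{Application 1: Small augmenting subgraphs with $\Delta+1$ colours}\label{sec:one}

Here $\eta=1$ and $k=q\ge3$. Write $M(v)=\{m(v)\}$ and take $L=100q^3$. Each tree $\mathcal T(x,y,m(x))$ is a path containing all descendants of $y$, so it ends with an exit.

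\paragraph{Construction}
For each $i\in[L]$, put $(x,y)=(p_i,p_{i-1})$ on the last line of the chain. The colours of that line are $c(xy)$ and some colour $\kappa$. Follow $\mathcal T(x,y,m(x))$ from $y$ to the first vertex $w_f$ such that $m(w_f)=\kappa$ or $(w_f,m(w_f))$ is an exit. If $m(w_f)=\kappa$, take the repeating step. Otherwise take the closing or ordinary step. This is a rule with $D=L$.

A repeating step has the same colours as the previous line. An ordinary step shares no colour with it, since $x$ is an interior vertex of that line. This choice between equal and disjoint colours is due to Greb\'ik and Pikhurko~\cite{GP}.

Fix a good chain $S_0,\dots,S_j$. Consider the chains that the rule builds from it in $r$ further steps, all clean except possibly the last. Let $Q_r$ be the largest number of these with the same last centre. Let $Q'_r$ be the largest number whose last steps have the same line.

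\begin{lemma}\label{lem:back1}
We have $Q_1\le1$ and $Q'_1\le\Delta$, and $Q_r,Q'_r\le(3q^2)^{r-1}$ for $r\ge2$.
\end{lemma}
\begin{proof}
An extension of a given chain is determined by its centre, so $Q_1\le1$. A line starting at $s$ can arise in two ways. It may come from an ordinary step with centre $s$. Or it may come from a repeating step whose centre is adjacent to $s$, in which case the previous line has the same colours.

For $r=1$, a line thus arises at most $\Delta$ times if it has the colours of the line of $S_j$, and at most once otherwise. Summing over the lines through a vertex, Observation~\ref{obs:lines} gives $Q_2\le q^2+2\Delta$. In the same way,
\[
Q_r\le q^2Q'_{r-1}\qquad\text{and}\qquad Q'_r\le Q_r+2\Delta Q'_{r-1}\qquad(r\ge2).
\]
So $Q'_2\le q^2+2\Delta+2\Delta^2\le3q^2$, and the rest follows by induction.
\end{proof}

\begin{lemma}\label{lem:charge1}
We may take $\beta_1=8q^3$, and $\beta_r=5qL(3q^2)^{r-1}$ for $r\ge2$.
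\end{lemma}
\begin{proof}
Consider an extension charged to $S_0,\dots,S_j$ at distance $r$.
\begin{itemize}
\item If (C1) or (C2) fails, its centre lies in or next to $F_j$, which allows at most $q^2$ vertices, or else $r\ge2$ and its centre lies in $P_j$.
\item If (C3) fails, its line is one of at most $2q|\Phi_j|\le8q^2$ lines, by Observation~\ref{obs:lines}.
\item If (C4) fails, its line is one of at most $2q|\Pi_j|\le4q(L+1)$ lines. For $r=1$ the step must be repeating, and its path must meet the path of $S_j$. This leaves at most two lines.
\end{itemize}
By Lemma~\ref{lem:back1}, the number of charges at distance $1$ is at most $q^2+(8q^2+2)\Delta\le8q^3$. At distance $r\ge2$ it is at most
\[
\bigl(9q^2+(4q+1)(L+1)\bigr)(3q^2)^{r-1}\le5qL(3q^2)^{r-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Put $\theta=6q^2/L\le1/50$. Then
\[
\sum_{r\ge1}\beta_r(2/L)^{r-1}=8q^3+\frac{5qL\theta}{1-\theta}\le39q^3\le L/2,
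\]
so Lemma~\ref{lem:count} applies. Let $T$ be the least integer with $(16q)^T>n$. By Lemma~\ref{lem:back1}, the number of good chains $S_0,\dots,S_T$ is at most $n(3q^2)^{T-1}$, which is less than $(50q^3)^T=(L/2)^T$. So $e$ has an augmenting subgraph with at most $T(L+9q)=O(\Delta^3\log n/\log\Delta)$ edges.
\end{proof}

\section{Application 2: Small augmenting subgraphs with $\Delta+\eta$ colours}\label{sec:two}

Let $3\le\eta\le\Delta$, and put
\[
h=\max\{1,\lfloor\eta/4\rfloor\},\qquad L=\lceil2000q^2/h^2\rceil .
\]
Then $\eta/7\le h\le\eta/3$, $h+2\le\eta$, and $L=O(k^2)$.

For each triple $(x,y,a)$, fix a set $B(x,y,a)$ of $h+2$ exit colours other than $c(xy)$. For $\eta\ge4$ this is possible by Lemma~\ref{lem:exits}, since $7\eta/8-1>h+1$. For $\eta=3$ it is possible unless $c(xy)$ is itself an exit colour. In that case we call the triple \emph{exceptional}.

\paragraph{Construction}
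Given a chain, order the colours by the last step whose line has them. Unused colours count as the least recently used, and ties are broken in a fixed way. Extend the chain in all of the following ways.
\begin{enumerate}
\item Choose $i\in[L]$, and put $(x,y)=(p_i,p_{i-1})$ on the last line.
\item Choose $a$ among the $h$ least recently used colours of $M(x)$.
\item Choose $b$ among the $h$ least recently used colours of $B(x,y,a)$, and take the step for $b$. If $(x,y,a)$ is exceptional, so that $h=1$, take the closing step for $c(xy)$ instead.
\end{enumerate}
This is a rule with $D=Lh^2\ge2000q^2$. It has no repeating steps, so every line starts at the centre of its step.

\begin{lemma}\label{lem:witness}
Suppose the line $(x_t,a,b)$ of $S_t$ shares a colour with the line of $S_j$, where $j<t$. Then for some $l$ with $j<l<t$, the line of $S_l$ has a colour in $M(x_t)\cup B(x_t,y_t,a)$.
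\end{lemma}
\begin{proof}
The shared colour was chosen from $M(x_t)$ or from $B(x_t,y_t,a)$. Two other colours of that set were used at least as recently. The line of $S_j$ has only two colours, so one of these three was used after step $j$.
\end{proof}

\begin{lemma}\label{lem:back2}
Fix a good chain $S_0,\dots,S_j$, and let $t=j+r$ with $r\ge1$.
\begin{enumerate}
\item[(a)] For each vertex $x$, at most $q^{2(r-1)}$ good chains $S_0,\dots,S_{t-1}$ continuing it have a last line that passes through $x$.
\item[(b)] Let $(x,a,b)$ be a line sharing a colour with the line of $S_j$. At most $4(r-1)\eta q^{2r-3}$ of the chains in (a) are extended by the rule with a step that has this line.
\end{enumerate}
\end{lemma}
\begin{proof}
The chain is determined by the lines of $S_{j+1},\dots,S_{t-1}$. Choose these in reverse order. The line of $S_{t-1}$ passes through $x$, and each earlier line passes through the start of the next. By Observation~\ref{obs:lines} there are fewer than $q^2$ choices each time, which proves (a).

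For (b), first choose the index $l$ of Lemma~\ref{lem:witness}, in $r-1$ ways. The set $Z=M(x)\cup B(x,y_t,a)$ has at most $2\eta$ colours and is determined by $y_t$.

If $l<t-1$, then $y_t$ is known by the time we choose the line of $S_l$. That line has a colour in $Z$, so there are at most $2\eta\cdot2q$ choices for it.

If $l=t-1$, choose $y_t$ in at most $\Delta$ ways. One colour of the line of $S_l$ is $c(xy_t)$. This colour is not in $Z$, so the other one is. Again there are at most $4\eta q$ choices.

Each of the other $r-2$ lines has fewer than $q^2$ choices.
\end{proof}

\begin{lemma}\label{lem:charge2}
We may take $\beta_r=\bigl(50q^2+226(r-1)D\bigr)q^{2(r-1)}$.
\end{lemma}
\begin{proof}
Fix $S_0,\dots,S_j$ and put $Q=q^{2(r-1)}$. Recall that $|F_j|\le10k$ and $|\Phi_j|\le36k$. We go through the four conditions, using Lemma~\ref{lem:back2}(a) for the first three.

\emph{(C1).} There are $h^2$ choices of $(a,b)$ at each centre. So $F_j$ accounts for at most $10kh^2Q$ charges. If $r\ge2$, then $P_j$ accounts for at most $(L+1)h^2Q\le2DQ$ more.

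\emph{(C2).} Fix $(w,\kappa)\in\Phi_j$, and suppose it is the pair $(w_i,b_i)$ of the new step. If $i<f$, the pair is linked, so the centre $x$ is the other end of the $\{a,\kappa\}$-coloured path from $w$. This leaves at most $q$ choices of $(x,a)$, and then $h$ choices of $b$. If $i=f$, then $x$ is a neighbour of $w$ and $b=\kappa$, and there are $h$ choices of $a$. So each pair of $\Phi_j$ accounts for at most $2qhQ$ charges.

\emph{(C3).} Each pair of $\Phi_j$ is met by fewer than $2q$ lines, so it accounts for at most $2qQ$ charges.

\emph{(C4).} At most $4q(L+1)$ lines meet $\Pi_j$, and each shares a colour with the line of $S_j$. By Lemma~\ref{lem:back2}(b) and $\eta\le7h$, the number of charges is at most
\[
16(L+1)(r-1)\eta Q\le224(r-1)DQ .
\]

Finally, $kh\le q/3$ and $h\le q/6$ give $10kh^2+36k(2qh+2q)\le50q^2$. Adding the four contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
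Put $\theta=2q^2/D\le10^{-3}$. Then
\[
\sum_{r\ge1}\beta_r(2/D)^{r-1}=\frac{50q^2}{1-\theta}+\frac{226D\theta}{(1-\theta)^2}<D/2 .
\]
Let $T$ be the least integer with $1000^T>n$. By Lemma~\ref{lem:back2}(a), the number of good chains $S_0,\dots,S_T$ is at most $nq^{2(T-1)}h^2$, which is less than $(1000q^2)^T\le(D/2)^T$. By Lemma~\ref{lem:count}, $e$ has an augmenting subgraph with at most $T(L+9k)=O((\Delta/\eta)^2\log n)$ edges.
\end{proof}

\section{Application 3: A tight bound for bipartite graphs}\label{sec:three}

Let $G$ be bipartite with sides $U$ and $V$. In this section we put $k=\lceil1+1/\eps\rceil$, so that every vertex has at least $q/k$ available colours. Set
\[
g=\lceil\log_2(8k^2)\rceil,\qquad \ell=4kg=O(k\log k).
\]
We assume throughout that $\Delta$, and hence $q$, is sufficiently large in terms of $k$.

\subsection{Shifting along simple walks}

A \emph{walk} of length $N$ has \emph{states} $(v_j,b_j)$ for $0\le j\le N$, where $v_j\in V$ and $b_j$ is a colour. For $j<N$, its \emph{$j$th transition} leads from state $j$ to state $j+1$ along edges $v_ju_j$ and $u_jv_{j+1}$. The first of these edges has some colour $a_j$, and the second has colour $b_j$.

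A \emph{run} is a maximal interval of indices on which $b_j$ is constant. We require that
\begin{itemize}
\item at the first index $j$ of each run, $b_j$ is available at $v_j$;
\item different runs have different colours.
\end{itemize}
A walk also has a \emph{main colour} $a$. Neither $a$ nor any $a_j$ may be the colour of a run. The walk \emph{terminates} if $a$ is available at $v_N$, or if $b_N$ is available at the other end of the edge of colour $a$ at $v_N$.

\begin{definition}
A walk is \emph{plain} if $a_j=a$ for all $j$. It is \emph{simple} if the following hold.
\begin{itemize}
\item The edges $u_jv_{j+1}$ are distinct.
\item The arcs $v_j\to v_{j+1}$ with $a_j=a$ form, without repetition, a directed path from $v_0$ to $v_N$. This path is empty if $v_0=v_N$.
\item For every other colour $a'$ among the $a_j$, the arcs with $a_j=a'$ form, without repetition, a directed cycle.
\end{itemize}
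\end{definition}

In a plain walk, each run follows a bichromatic path from one of its ends. Hence no vertex repeats within a run, and the edges $u_jv_{j+1}$ are distinct.

\begin{lemma}\label{lem:move}
Let $c'$ be a proper colouring whose only uncoloured edge is $uv_0$, where $v_0\in V$. Consider a simple walk for $c'$ from $v_0$ whose main colour is available at $u$. By changing at most $2N+2$ edges, which form a connected subgraph containing $uv_0$, we can obtain a proper colouring with no uncoloured edge if the walk terminates. Otherwise we can obtain one whose only uncoloured edge is at $v_N$.
\end{lemma}
\begin{proof}
For each $j<N$, exchange the colours of $v_ju_j$ and $u_jv_{j+1}$. Colour $uv_0$ with $a$, and uncolour the original edge of colour $a$ at $v_N$ if there is one. All these edges are distinct, because the walk is simple. We check that no colour occurs twice at a vertex.

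In $U$, each exchange preserves the multiset of colours at $u_j$. Only $u$ gains a colour, namely $a$, which was available there.

In $V$, transition $j$ moves one occurrence of $a_j$ from $v_j$ to $v_{j+1}$, and one occurrence of $b_j$ from $v_{j+1}$ to $v_j$. For a colour $a'\ne a$ among the $a_j$, these changes cancel around its cycle. For $a$, the net effect is a loss at $v_0$, balanced by $uv_0$, and a gain at $v_N$. That gain is balanced by the uncolouring, unless $a$ was available at $v_N$. For the colour of a run, the changes telescope. The only gain is at the first vertex of the run, where the colour was available.

So the new colouring is proper. The telescoping also shows that $b_N$ is now available at $v_N$. If the walk terminates, then either no edge was uncoloured, or the uncoloured edge can be given $b_N$.
\end{proof}

We call this recolouring a \emph{move} from $v_0$.

\subsection{Existence of simple walks}

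The main lemma says that moves from a set of vertices cannot all be confined to a set that is only $2k$ times larger.

\begin{lemma}\label{lem:main}
Let $R\subseteq V$ be non-empty. For each $v\in R$, let $u(v)$ be a neighbour of $v$ and let $X(v)$ be a set of at most $\sqrt q$ colours. Let $Y\subseteq V$ with $|Y|\le2k|R|$. Then there is a simple walk of length at most $\ell$, starting at some $v\in R$, such that
\begin{itemize}
\item its main colour is available at $u(v)$;
\item it uses no colour of $X(v)$;
\item it terminates or ends outside $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
We first find many plain walks with these three properties. We then thin them out twice, and splice some of the survivors into a simple walk.

\emph{Many plain walks.}
Build a random plain walk as follows. Choose $v_0\in R$ uniformly, and choose a main colour available at $u(v_0)$. Then perform $g$ runs. For each run, choose a colour available at the current vertex, and a number of transitions uniformly from $[4k]$. The state after the last transition keeps the colour of the last run. Every colour is chosen uniformly among the available colours that lie outside $X(v_0)$ and have not been chosen before. There are always at least $q/(2k)$ of these.

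Stop, and declare success, at the first state at which the walk terminates or its vertex lies outside $Y$. Until then the next transition exists.

An unsuccessful outcome is determined by its last vertex, which lies in $Y$, and its $g+1$ colours. Indeed, each run can be traced backwards to the first vertex of $V$ at which its colour is available. So the probability of failure is at most
\[
|Y|q^{g+1}\cdot|R|^{-1}(2k/q)^{g+1}(4k)^{-g}\le4k^22^{-g}\le1/2 .
\]

The \emph{shape} of a walk consists of $N$, the first indices of its runs, and the set of pairs $i<j$ with $v_i=v_j$. The number of shapes with $N\le\ell$ is bounded in terms of $k$. A given walk with $s$ runs is produced with probability at most $|R|^{-1}(2k/q)^{s+1}$. Hence some shape, with $s\le g$ runs, is shared by at least $\delta_1|R|q^{s+1}$ successful walks, where $\delta_1>0$ depends only on $k$. We keep only these. In all of them, $v_0,\dots,v_{N-1}\in Y$.

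\emph{Labels.}
As in colour-coding~\cite{AYZ}, give each colour a label in $\{0,\dots,s\}$ and each edge a label in $\{0,\dots,\ell\}$, uniformly and independently. Keep a walk if
\begin{itemize}
\item its main colour has label $0$;
\item the colour of its $i$th run has label $i$, for each $i\in[s]$;
\item the edge $u_jv_{j+1}$ has label $j$, for each $j<N$.
\end{itemize}
These conditions concern distinct colours and distinct edges. So each walk is kept with probability at least $(g+1)^{-(g+1)}(\ell+1)^{-\ell}$. Fix a labelling that keeps at least $\delta_2|R|q^{s+1}$ walks, where $\delta_2>0$ depends only on $k$.

\emph{Pruning.}
Let $i<j$ be a pair of the shape, so that $v_i=v_j$. Call two walks \emph{$(i,j)$-equivalent} if they have the same state $i$ and the same state $j$. Since $v_i\in Y$, there are at most $|Y|q^2$ classes for each pair. The indices $i$ and $j$ lie in different runs, so a class fixes two of the $s+1$ colours. A walk in the class is determined by its other $s-1$ colours, since it can be traced in both directions from $v_i$.

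Repeat the following as long as possible. Find a non-empty class and a set of at most $2\sqrt q$ colours, excluding the two that the class fixes, such that every remaining walk in the class uses a colour of the set. Delete that class.

Each deletion removes at most $2\sqrt q\,(s-1)q^{s-2}$ walks, and each class is deleted at most once. The total number of deleted walks is therefore at most
\[
(\ell+1)^2\cdot2k|R|q^2\cdot2g\,q^{s-3/2}<\delta_2|R|q^{s+1}.
\]
So a non-empty family $\mathcal W$ remains, and it has the following property.
\begin{quote}
$(*)$ Let $\omega\in\mathcal W$, let $(i,j)$ be a pair of the shape, and let $X'$ be a set of at most $2\sqrt q$ colours containing neither $b_i$ nor $b_j$. Then some walk of $\mathcal W$ is $(i,j)$-equivalent to $\omega$ and uses no colour of $X'$.
\end{quote}

\emph{Splicing.}
Select any $\omega_0\in\mathcal W$, and let $X=X(v)$, where $v$ is its first vertex. We call $\mathrm{Route}(\omega_0,0,N)$, defined recursively as follows. In a call $\mathrm{Route}(\omega,i,j)$, the vertices $v_i,\dots,v_j$ are those of $\omega$.
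\begin{enumerate}
\item If $i=j$, do nothing.
\item If $i<j$ and $v_i\notin\{v_{i+1},\dots,v_j\}$, output transition $i$ of $\omega$. Then call $\mathrm{Route}(\omega,i+1,j)$.
\item Otherwise $v_i=v_{i'}$ for some $i<i'\le j$. Select a walk $\omega'\in\mathcal W$ that is $(i,i')$-equivalent to $\omega$ and avoids both $X$ and the main colours of all walks selected so far. Output transition $i$ of $\omega'$. Then call $\mathrm{Route}(\omega',i+1,i')$ and $\mathrm{Route}(\omega,i',j)$.
\end{enumerate}
Property $(*)$ allows the selection in case 3. Indeed, at most $\ell+1\le\sqrt q$ walks are ever selected. The two colours fixed by the class avoid $X$, and their labels show that they are not main colours.

By induction on $j-i$, a call outputs transitions numbered $i,\dots,j-1$ that lead from state $i$ of $\omega$ to state $j$ of $\omega$. The arcs it takes from $\omega$ form a directed path from $v_i$ to $v_j$ within $\{v_i,\dots,v_j\}$. The arcs it takes from each newly selected walk form a directed cycle.

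Transition $j$ of the whole output is transition $j$ of some walk in $\mathcal W$, and all these walks have the same shape. So the runs of the output begin at the same indices as those of $\omega_0$, each with an available colour. The colour labels show that the run colours differ from each other and from the colours $a_j$. The edge labels show that the edges $u_jv_{j+1}$ are distinct.

Give the output the main colour of $\omega_0$. It is then a simple walk that avoids $X$ and has the same first and last states as $\omega_0$. It therefore has the three required properties.
\end{proof}

We finish by growing sets of reachable vertices, in the spirit of~\cite{Chr}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Put $\rho=2\ell+2$ and $\mu=(2\rho+2)\lceil\log_2q\rceil$. A move along a walk of length at most $\ell$ changes at most $\rho$ edges. All their ends lie within distance $\rho$ of its first vertex.

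We construct sets $R_t\subseteq V$ with $|R_t|=k^t$. Each $v\in R_t$ comes with a proper colouring $c_v$ whose only uncoloured edge is $u(v)v$. For $t\ge1$, this colouring is obtained by one move from the colouring of a vertex of $R_{t-1}$. To start, $R_0$ consists of the end of $e$ in $V$, with the colouring $c$.

Suppose $R_t$ has been constructed. For $v\in R_t$, let $X(v)$ be the set of old and new colours of the edges changed in the last $\mu$ moves leading to $c_v$, or in all of them if $t<\mu$. Then $|X(v)|\le2\rho\mu\le\sqrt q$.

All earlier moves were made from vertices of $R_0\cup\dots\cup R_{t-\mu-1}$. The number of vertices within distance $2\rho$ of this union is at most $k^{t-\mu}q^{2\rho+1}\le k^t/2$. Let $R$ be the set of the other vertices of $R_t$, so that $|R|\ge k^t/2$.

Let $v\in R$. At every vertex within distance $\rho$ of $v$, each colour outside $X(v)$ is on the same edge under $c_v$ as under $c$, or is available under both. So a walk from $v$ supplied by Lemma~\ref{lem:main} for $c$ satisfies the hypotheses of Lemma~\ref{lem:move} for $c_v$. If it terminates for $c$, it also terminates for $c_v$.

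Apply Lemma~\ref{lem:main} repeatedly, with $Y$ the part of $R_{t+1}$ found so far. This is allowed while $|Y|<k^{t+1}\le2k|R|$. Each application either completes the colouring or supplies a new vertex of $R_{t+1}$.

Since $|R_t|\le n$, the colouring is completed after at most $1+\log_kn$ successive moves. As $n\ge\Delta\ge k$, they change $O(\rho\log_kn)=O(k\log n)$ edges in total, with an absolute implied constant. These edges form a connected subgraph containing $e$.
\end{proof}

\section{Application 4: Distributed edge-colouring}\label{sec:local}

We use the reduction of Ghaffari, Kuhn and Maus~\cite{GKM} from sequential local algorithms to network decomposition. Applied to the bound of~\cite{Chr}, it already gives the power of $\log n$ in Corollary~\ref{cor:local}. Our theorems improve the dependence on $\Delta$.

\begin{theorem}[Ghaffari and Grunau, Theorem 1.1 of~\cite{GG}]\label{thm:GG}
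There is a deterministic LOCAL algorithm that, in $\tilde O(\log^2n)$ rounds, partitions the vertices of any $n$-vertex graph into $O(\log n)$ classes, each inducing components of diameter $O(\log n)$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Let $\sigma$ be the size bound of Theorem~\ref{thm:one} or Theorem~\ref{thm:two}. Apply Theorem~\ref{thm:GG} to the power graph $G^{2\sigma+3}$, which takes $\tilde O(\sigma\log^2n)$ rounds in $G$. Assign every edge to one of its ends, and process the classes in turn.

Each component of the current class collects the colouring within distance $\sigma+1$. It then colours its assigned edges one at a time, using augmenting subgraphs with at most $\sigma$ edges. These subgraphs are connected, so they stay within distance $\sigma$ of the component. Different components of one class are more than $2\sigma+3$ apart, so they do not interfere.

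Each class takes $O(\sigma\log n)$ rounds, and the total is $\tilde O(\sigma\log^2n)$.
\end{proof}

\end{document}
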